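\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsfonts,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title{Finding a shortest odd hole in a claw-free graph\\ by a linear-time reduction to line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kennedy and King showed that a shortest odd hole in a claw-free graph can be found in $O(m^2+n^2\log n)$ time. We improve this to $O(n^2+m^{\omega/2})$, where $\omega$ is the exponent of matrix multiplication. The second term is needed only for components of stability number two. For a connected claw-free graph of stability number at least three, we reduce the problem in linear time to finding a shortest odd cycle of length at least five in a graph with $O(n)$ edges. It follows that such a graph can be searched for an odd hole in linear time, and that any claw-free graph can be tested for perfection in linear time. A polynomial improvement in either term of our bound would give a faster algorithm for detecting triangles or directed $k$-cycles.
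\end{abstract}

\section{Background and motivation}

A {\em hole} is an induced cycle with at least four vertices. Odd holes and their complements are the only obstructions to perfection \cite{crst}, but they are expensive to find. Polynomial algorithms for detecting an odd hole \cite{csss} and for finding a shortest one \cite{css} are recent, and Chiu, Lai and Lu \cite{cll} brought their running times down to $O(n^7)$ and $O(n^{13})$. Throughout, $n$ and $m$ are the numbers of vertices and edges.

The problem is much easier in {\em claw-free} graphs, those with no induced $K_{1,3}$. Shrem, Stern and Golumbic \cite{ssg} find a shortest odd hole in such a graph in $O(nm^2)$ time. Kennedy and King \cite{kk} do so in $O(m^2+n^2\log n)$ time, which as far as we know has remained the best bound. Their starting point, and ours, is the next lemma. A graph is {\em quasi-line} if the neighbourhood of each vertex is a union of two cliques, {\em $C_5$-free} means having no induced $C_5$, and $\alpha$ is the stability number.

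\begin{lemma}[Fouquet \cite{fouquet}]\label{lem:fouquet}
A connected claw-free, $C_5$-free graph with $\alpha\geq 3$ is quasi-line.
\end{lemma}

Let $\omega$ be any constant such that $N\times N$ matrices can be multiplied in $O(N^\omega)$ time. One may take $\omega=2.372$ \cite{adv}, and a recent preprint announces that any $\omega>9/4$ will do \cite{openai}. We prove the following.

\begin{theorem}\label{thm:main}
Given a claw-free graph $G$, we can find a shortest odd hole in $G$, or determine that there is none, in $O(n^2+m^{\omega/2})$ time. If no component of $G$ has stability number two, then $O(n^2)$ time suffices.
\end{theorem}

In terms of $n$ alone, this lowers the bound from $O(n^4)$ to $O(n^\omega)$. Without fast matrix multiplication our bound is $O(n^2+m^{3/2})$.

Theorem \ref{thm:main} comes from a sharper statement. Call a cycle {\em long} if it has length at least five. The odd holes of a line graph $L(H)$ are the long odd cycles of $H$. We say that a graph $H$ is a {\em skeleton} of $G$ if
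\begin{itemize}
\item $H$ has $O(n)$ vertices and edges,
\item any long odd cycle of $H$ can be converted in $O(m)$ time into a hole of $G$ of the same length, and
\item if $G$ has an odd hole of length $k$, then $H$ has a long odd cycle of length at most $k$.
\end{itemize}

\begin{theorem}\label{thm:reduction}
Given a connected claw-free graph with $\alpha\geq3$, we can construct a skeleton of it in $O(m)$ time.
\end{theorem}

\begin{corollary}\label{cor:linear}
In $O(n+m)$ time we can decide whether a given claw-free graph is perfect. If no component has stability number two, then in the same time we can find an odd hole or determine that there is none.
\end{corollary}

Section \ref{sec:lower} shows that the $m^{\omega/2}$ term reflects the cost of triangle detection, and the $n^2$ term the cost of detecting directed $k$-cycles. So the bound is optimal in a conditional sense; we prove no unconditional lower bound.

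The overall plan is that of Kennedy and King: remove homogeneous pairs of cliques, decompose into strips, and search an underlying multigraph. Their first two steps take $O(m^2)$ and $O(nm)$ time. For $\alpha\geq4$, Faenza, Oriolo and Stauffer \cite{fos} decompose a claw-free graph into strips in $O(nm)$ time by {\em ungluing} cliques, and Nobili and Sassano \cite{ns2} do so in $O(n^2)$ time using a special stable set. We borrow both devices. The work here lies in reaching linear time, in covering $\alpha=3$, and in finding a $C_5$ when the decomposition fails.

All our algorithms are deterministic and run on a word RAM. We test adjacency in constant time using a matrix that is never initialized \cite[Exercise 2.12]{ahu}.

\section{The easy cases: Small stability number and line graphs}

\begin{lemma}\label{lem:alpha2}
Let $G$ be connected with $\alpha(G)\leq2$. Then we can find a shortest odd hole in $G$, or determine that there is none, in $O(m^{\omega/2})$ time.
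\end{lemma}

\begin{proof}
Every odd hole has length five, and the complement $\overline G$ is triangle-free, so $n=O(\sqrt m)$ by Mantel's theorem. A closed walk of length five in a triangle-free graph is an induced $C_5$, and $C_5$ is self-complementary. So it suffices to compute the first five powers of the adjacency matrix of $\overline G$ and trace such a walk back through them.
\end{proof}

Part (a) of the next lemma follows Trotter's description of graphs with no long odd cycle \cite{trotter}. Part (b) is the method of \cite{kk}, with breadth-first search in place of Dijkstra's algorithm.

\begin{lemma}\label{lem:cycles}
In a graph $H$, we can find (a) a long odd cycle in linear time, and (b) a shortest long odd cycle in $O(|V(H)||E(H)|)$ time, or determine that there is none.
\end{lemma}

\begin{proof}
(a) We treat each non-bipartite block separately. Find an odd cycle in it; we may assume that this is a triangle $T$. If some edge of the block is disjoint from $T$, join its ends to $T$ by two disjoint paths. This gives a path of length at least three between two vertices of $T$, and one of the two ways of closing it through $T$ is a long odd cycle. Otherwise each vertex outside $T$ has at least two neighbours, all in $T$. If we can write $T=\{a,b,c\}$ and find distinct $x,y\notin T$ with $x$ adjacent to $a,b$ and $y$ adjacent to $a,c$, then $axbcy$ is a $5$-cycle. If we cannot, the block has at most four vertices or is $K_{1,1,t}$ for some $t$, and it has no long cycle.

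(b) Monien's algorithm \cite{monien} finds a $5$-cycle within this time, so assume there is none. From each vertex $w$, run a breadth-first search and record up to two neighbours of each vertex in the preceding level. Look for an edge $v_1v_2$ inside a level $j\geq2$ such that $v_1$ and $v_2$ have distinct neighbours in level $j-1$. Following the search tree from these neighbours until the two paths meet gives a long odd cycle of length at most $2j+1$. We return such a cycle with $j$ minimum.

To see that this is correct, let $C$ be a shortest long odd cycle, of length $2k+1\geq7$. Suppose a path of length at least two joins two vertices of $C$, has its interior outside $C$, and is shorter than both arcs of $C$ between them. Then it forms two long cycles shorter than $C$, and one is odd, a contradiction. So distances between vertices of $C$ are attained in $H[V(C)]$. By minimality, each chord of $C$ forms a triangle with two edges of $C$, and any two such triangles share an edge of $C$. Hence all of them contain one edge $v_1v_2$ of $C$. The vertex $w$ opposite this edge is at distance $k$ from $v_1$ and $v_2$, so the search from $w$ succeeds with $j=k$.
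\end{proof}

\section{The structure of claw-free graphs}

\subsection{Consequences of excluding a claw}

We write $N[v]=N(v)\cup\{v\}$ and $\vol(U)=\sum_{v\in U}d(v)$. A {\em layering} of a graph is a partition of its vertices into {\em layers}, ordered linearly or cyclically, such that every edge lies in a layer or joins consecutive layers. A cyclic layering must have at least five layers. We write $N^-(v)$ and $N^+(v)$ for the sets of neighbours of $v$ in the previous and next layers. The following facts hold in every claw-free graph.

\begin{itemize}
\item[(F1)] If $u$ and $v$ are adjacent, then $N(v)\setminus N[u]$ is a clique.
\item[(F2)] We have $d(v)\leq2\sqrt m$ and $d(v)^2\leq 2\vol(N[v])$, by Mantel's theorem (see \cite{kkm}). Since no vertex has three neighbours in a stable set $S$, it follows that $\sum_{s\in S}\bigl(d(s)^2+\vol(N[s])\bigr)=O(m)$.
\item[(F3)] Let $K$ be a clique, and let $u,w\notin K$ be nonadjacent. If they have a common neighbour in $K$, then $K\subseteq N(u)\cup N(w)$. So they have one if and only if $|N(u)\cap K|+|N(w)\cap K|>|K|$ (compare \cite{ns1}).
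\item[(F4)] If $b$ and $c$ are adjacent and lie in the same layer of a layering, then $N^-(b)\subseteq N^-(c)$ or $N^+(b)\subseteq N^+(c)$. Otherwise $b$ is the centre of a claw (compare \cite{simplicial}).
\end{itemize}

Nobili and Sassano \cite{ns1} showed that a stable set of size $\min\{\alpha,4\}$ in a claw-free graph can be found in linear time. In particular we can decide whether $\alpha\geq3$.

For a maximal stable set $S$ and distinct $s,t\in S$, let
$$Z(s)=\{v\mid N[v]\cap S=\{s\}\},\qquad W(s,t)=N(s)\cap N(t).$$
These sets partition the vertices, and we call them {\em types}. They go back to Minty \cite{minty}. As in \cite{ns2}, we call $S$ {\em canonical} if every $Z(s)$ is a clique.

\begin{lemma}\label{lem:stable}
In a claw-free graph we can find each of the following in linear time:
\begin{itemize}
\item[(a)] a canonical stable set $S$ with $|S|\geq\min\{\alpha,3\}$;
\item[(b)] a canonical stable set $S$ such that each $s\in S$ has least degree in $Z(s)$.
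\end{itemize}
\end{lemma}

\begin{proof}
For (a), start with a maximal stable set of size at least $\min\{\alpha,3\}$. For (b), start with one chosen greedily in order of increasing degree; it has the stated degree property. Now consider each original $s\in S$ once. If $Z(s)$ is not a clique, let $x$ have least degree among the vertices of $Z(s)$ with a non-neighbour in $Z(s)$. Let $y$ have least degree among the non-neighbours of $x$ in $Z(s)$, and replace $s$ by $x$ and $y$.

As $N[s]\subseteq N[x]\cup N[y]$, the set is still a maximal stable set, and the other sets $Z(t)$ can only shrink. The new set $Z(x)$ consists of non-neighbours of $y$ in the old $Z(s)$. So it is a clique by (F1), and $x$ has least degree in it. The same holds for $Z(y)$. The total time is linear by (F2).
\end{proof}

\subsection{Circular interval graphs and the structure theorem}

A {\em circular interval graph} has its vertices at distinct points of a circle, together with a family of arcs; two vertices are adjacent exactly when one of these arcs contains both. Deng, Hell and Huang \cite{dhh} recognize these graphs and construct a representation in linear time.

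More generally, $G$ is a {\em fuzzy circular interval graph} if there are a map $\phi$ from $V(G)$ to a circle, not necessarily injective, and a family of closed arcs called {\em intervals}, with the following properties. No interval contains another, and no two share an end. Adjacent vertices are mapped into a common interval. Two vertices mapped into an interval $I$ are adjacent unless they are mapped to the two ends of $I$, in which case they may or may not be adjacent.

A nonempty clique $K$ is {\em simplicial} if $N(v)\setminus K$ is a clique for every $v\in K$. Chudnovsky and Seymour \cite{cssurvey,cs7} proved that every connected quasi-line graph is a fuzzy circular interval graph or a composition of fuzzy linear interval strips. In such a composition, each nonempty clique along which strips are glued is simplicial. If there is no such clique, the graph lies within one strip and is again a fuzzy circular interval graph. With Lemma \ref{lem:fouquet}, this gives the only form of their theorem that we use.

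\begin{theorem}\label{thm:structure}
A connected claw-free, $C_5$-free graph with $\alpha\geq3$ has a simplicial clique or is a fuzzy circular interval graph.
\end{theorem}

\subsection{Compositions of layered strips}

A {\em layered strip} $(J,X,X')$ is a graph $J$ with a layering into cliques $L_1,\ldots,L_k$, where $k\geq2$ and $L_k$ may be empty, and two {\em end-cliques}
$$X=L_1\qquad\text{and}\qquad X',\ \text{ where } L_k\subseteq X'\subseteq L_{k-1}\cup L_k .$$
A {\em span} is an induced path of $J$ from $X$ to $X'$ with exactly one vertex in each of these sets. Its {\em size} is its number of vertices. If $X\cap X'\neq\emptyset$, then $V(J)=X\cup X'$, so every span has size at most two. The graph $J$ has no long hole: a hole meeting three layers would have a clique cutset, and two cliques contain at most four vertices of a hole.

Let $H_0$ be a directed multigraph, and take disjoint layered strips $(J_e,X_e,X'_e)$ for $e\in E(H_0)$. If $e$ is a loop, we require $X_e$ and $X'_e$ to be disjoint, with no edge of $J_e$ between them. The {\em hub} at $h\in V(H_0)$ is the union of the sets $X_e$ for $e$ leaving $h$ and the sets $X'_e$ for $e$ entering $h$. The {\em composition} of the strips is obtained from their union by making each hub a clique. Cycles of $H_0$ ignore directions and may have length one or two.

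\begin{lemma}\label{lem:hole}
The long holes of a composition of layered strips are exactly the sets of at least five vertices obtained by choosing a cycle of $H_0$ and one span for each of its edges.
\end{lemma}

\begin{proof}
For such a set, each hub on the cycle contains exactly two chosen vertices and the other hubs contain none, so the set induces a cycle.

Conversely, a long hole $C$ has at least one edge that belongs to no $J_e$. Each such edge joins two different end-cliques of some hub, and this hub contains no other vertex of $C$. Deleting these edges cuts $C$ into paths. Each path lies in one strip, runs between its two end-cliques, and contains the only vertex of $C$ in each of them. So the paths are spans, and the hubs between them are distinct.
\end{proof}

If $X'\neq\emptyset$, the {\em ring} of $(J,X,X')$ is obtained from $J$ by adding a path $p_1p_2p_3p_4$, with $p_1$ complete to $X'$ and $p_4$ complete to $X$. Its long holes are exactly the spans together with this path. It has a cyclic layering into the cliques $L_1,\ldots,L_{k-1},L_k\cup\{p_1\},\{p_2\},\{p_3\},\{p_4\}$.

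\section{A proof sketch}

We first act as though $G$ were $C_5$-free, and look for a simplicial clique (Section \ref{sec:simplicial}). If there is none, then $G$ is a fuzzy circular interval graph. We remove its homogeneous pairs of cliques (Section \ref{sec:homo}) and solve the problem on the circular interval graph that remains (Section \ref{sec:circular}).

If there is a simplicial clique, we unglue it and explore the graph one layer at a time. Whenever the next layer fails to be a clique, we have found another simplicial clique to unglue. This expresses $G$ as a composition of layered strips (Section \ref{sec:decompose}). The ring of each strip again reduces to a circular interval graph, which tells us the sizes of its spans. Replacing each strip by a small gadget gives the skeleton.

Everything computed in this way can be checked in linear time. So if the method fails, we know that $G$ has an induced $C_5$, though not where it is. In Section \ref{sec:complete} we locate it by passing repeatedly to a subgraph with half as many edges.

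\section{Dealing with homogeneous pairs of cliques}\label{sec:homo}

Disjoint nonempty cliques $A$ and $B$ form a {\em homogeneous pair} if each vertex outside $A\cup B$ is complete or anticomplete to $A$, and likewise to $B$. A {\em square} of $(A,B)$ is an induced $C_4$ with two vertices in each of $A$ and $B$. Reducing such pairs is a standard step \cite{kk,ops}; we need a fast way of finding them.

For disjoint vertex sets $P$ and $R$, form a digraph as follows: for $x\in P$ and $y\in R$, put $x\to y$ if they are adjacent and $y\to x$ if they are not. To {\em shrink} $(P,R)$, consider each strong component with more than one vertex, and let $A$ and $B$ be its parts in $P$ and $R$. If $(A,B)$ is a homogeneous pair of cliques, delete all of $A\cup B$ except three vertices $a\in A$ and $b,b'\in B$ with $a$ adjacent to $b$ and not to $b'$. When we shrink several pairs in turn, we ignore vertices already deleted.

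Note that a square is a directed $4$-cycle. Also, a vertex of $P\setminus A$ is complete or anticomplete to $B$, since otherwise it would be in the strong component. The same holds for $R\setminus B$ and $A$.

\begin{lemma}\label{lem:shrink}
Shrinking $(P,R)$ takes $O((|P|+|R|)^2+\vol(P\cup R))$ time, and does not change the set of lengths of long holes.
\end{lemma}

\begin{proof}
The time bound is clear. Suppose a hole has two vertices in $A$. Their other neighbours on the hole each see just one of them, so both lie in $B$, and the hole has length four. Thus a long hole has at most one vertex in each of $A$ and $B$, and these can be replaced by $a$ and by $b$ or $b'$.
\end{proof}

\begin{lemma}\label{lem:ring}
Let $G$ be a claw-free graph with a cyclic layering into cliques. Shrinking every pair of consecutive layers takes linear time and leaves a circular interval graph.
\end{lemma}

\begin{proof}
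The time is linear because the layers are cliques. Let $(A,B)$ be a strong component with more than one vertex for two consecutive layers, with $A$ in the earlier one. A directed path $b\to d\to c$ with $b,c\in A$ shows that $N^+(b)\not\subseteq N^+(c)$, so $N^-(b)\subseteq N^-(c)$ by (F4). Hence $N^-$ is constant on $A$, and similarly $N^+$ is constant on $B$. So $(A,B)$ is a homogeneous pair, and it is reduced.

At the end no squares remain between consecutive layers. So within a layer the sets $N^+(v)$ are nested, and so are the sets $N^-(v)$. Order each layer by increasing $|N^+(v)|-|N^-(v)|$. By (F4), $N^+$ grows and $N^-$ shrinks along this order. Thus $v$, the later vertices of its layer, and $N^+(v)$ form a clique of cyclically consecutive vertices. These cliques give the required arcs.
\end{proof}

\begin{lemma}\label{lem:fuzzy}
Let $G$ be a connected fuzzy circular interval graph with $\alpha\geq3$ and no simplicial clique. Without being given a representation, we can reduce $G$ to a circular interval graph by shrinking, in $O(m)$ time.
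\end{lemma}

\begin{proof}
Take $S$ from Lemma \ref{lem:stable}(a). Call distinct $s,t\in S$ {\em linked} if $W(s,t)\neq\emptyset$ or there is an edge between $Z(s)$ and $Z(t)$. For each ordered linked pair $(s,t)$, write $W=W(s,t)$, and let $W'$ be the set of vertices of $W$ that are complete to $N[s]\setminus N[t]$. We shrink the following pairs:
\begin{itemize}
\item[(i)] $(Z(s),\ W\cup Z(t))$;
\item[(ii)] $(Z(s)\cup W',\ (W\setminus W')\cup Z(t))$;
\item[(iii)] $(W,\ W(t,s'))$ for each $s'\neq s$ linked to $t$.
\end{itemize}

For the analysis, fix a representation $\phi$. For each edge $uv$, fix an arc between $\phi(u)$ and $\phi(v)$ that lies in an interval, and call it the {\em arc of $uv$}. We use the following fact repeatedly.
\begin{itemize}
\item[($*$)] Two vertices on the arc of an edge are adjacent, unless this arc is an interval and they are at its two ends.
\end{itemize}
If $p$ and $q$ are the ends of an interval $I$, then $A=\phi^{-1}(p)$ and $B=\phi^{-1}(q)$ form a homogeneous pair (when nonempty), since no other interval ends at $p$ or $q$. Call $(A,B)$ {\em bad} if it has a square. In that case the arc of every edge between $A$ and $B$ is $I$.

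It suffices to destroy all squares of all bad pairs. For then, at the ends of each interval $I$, the neighbourhoods in $B$ of the vertices of $A$ are nested. We may spread $A$ and $B$ over tiny arcs in the nested order, and replace $I$ by arcs running from each vertex in $I$ to its last neighbour in $I$. This gives a circular interval representation.

Call $(P,R)$ {\em aligned} if some directed arc contains $\phi(P\cup R)$ and the arcs of all edges between $P$ and $R$, and along it no vertex of $R$ comes strictly before a vertex of $P$. Then by ($*$), a path $x\to y\to x'$ with $x,x'\in P$ has $\phi(x')\leq\phi(x)$, and a path $y\to x\to y'$ with $y,y'\in R$ has $\phi(y')\leq\phi(y)$. So each strong component occupies at most one point in $P$ and one in $R$. If moreover $A\subseteq P$ and $B\subseteq R$ for a bad pair $(A,B)$, then every square of $(A,B)$ lies in a strong component contained in $A\cup B$. This component is a homogeneous pair, so shrinking $(P,R)$ destroys the square. Earlier deletions do not affect this argument. It remains to find such a pair $(P,R)$ on our list for each bad pair.

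\medskip\noindent{\bf Positions of the types.}
Let $s,t,r\in S$ be distinct. The set $Z(s)\cup W(s,t)\cup Z(t)$ is disjoint from $N[r]$. By ($*$), neither its vertices nor the arcs of its edges meet $\phi(r)$. Hence linked vertices of $S$ are consecutive on the circle, and each is linked to at most two others. The running time is therefore $O(m)$, by (F2) and Lemma \ref{lem:shrink}.

Cut the circle at $\phi(r)$, and direct it so that $\phi(s)<\phi(t)$. Suppose $\phi(y)<\phi(x)$ with $x\in Z(s)$ and $y\in W(s,t)\cup Z(t)$. If $\phi(x)\leq\phi(t)$, then ($*$) for the edge $yt$ puts $x$ in $N[t]$. Otherwise ($*$) for the edge $sx$ makes $s$ adjacent to $t$. Both are impossible. With the symmetric argument, this shows that
\begin{equation}\label{eq:order}
Z(s),\ W(s,t),\ Z(t)\ \text{ occur in this order, with ties allowed.}
\end{equation}
In particular, the pairs (i) are aligned.

For a pair (iii), (\ref{eq:order}) puts $W(s,t)$ and $W(t,s')$ in order on the arc from $\phi(s)$ through $\phi(t)$ to $\phi(s')$. Suppose that the arc of an edge $xy$, with $x\in W(s,t)$ and $y\in W(t,s')$, goes the other way round. Then it contains $\phi(s)$ and $\phi(s')$. As $xs'$ and $ys$ are non-edges, it is an interval with ends $\phi(x)=\phi(s)$ and $\phi(y)=\phi(s')$. But $t$ is adjacent to $x$ and not to $s$, contrary to homogeneity. So the pairs (iii) are aligned too.

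Now let $(A,B)$ be a bad pair, at the ends $p,q$ of an interval $I$.

\medskip\noindent{\bf Case 1: $A\cup B$ contains no vertex of $S$.}
Each of $A$ and $B$ lies within one type. They are not both in $Z(s)$, which is a clique. Suppose both are in $W(s,t)$, with $\phi(s)\leq p<q$. The arc of an edge from $s$ to $B$ contains $p$ and $q$, so ($*$) gives $\phi(s)=p$ and $s\in A$, a contradiction. So the two types differ. There is an edge between them, and by claw-freeness every neighbour of a vertex of $W(s,t)$ lies in $N[s]\cup N[t]$. So a pair (i) or (iii) serves, after exchanging $A$ and $B$ if necessary.

\medskip\noindent{\bf Case 2: $A\cup B$ contains exactly one vertex $s$ of $S$.}
Say $s\in A$. Then $A\subseteq Z(s)$. As $A\cup B$ is not a clique, some $t\in S\setminus\{s\}$ is complete to $B$. There is only one such $t$, since otherwise a vertex of $B$ with a neighbour in $A$ is the centre of a claw. So $B\subseteq W(s,t)\cup Z(t)$, and a pair (i) serves.

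\medskip\noindent{\bf Case 3: There are $s\in A\cap S$ and $t\in B\cap S$.}
Here $A\subseteq Z(s)\cup W$ and $B\subseteq W\cup Z(t)$, and $W$ lies in $I=[p,q]$ by (\ref{eq:order}). By homogeneity $A\cap W\subseteq W'$. The vertices in $I\setminus\{p\}$ form a clique and $A$ is not simplicial, so some vertex outside $I$ is complete to $A$. It is not in $W$, so it is anticomplete to $B$. Hence $B\cap W'=\emptyset$, and the pair (ii) has $A\subseteq P$ and $B\subseteq R$.

To see that this pair is aligned, let $w\in W$ and $w'\in W'$ with $\phi(w)<\phi(w')$, and let $l\in N[s]\setminus N[t]$. Then $\phi(l)\notin(p,q]$ and $\phi(w')\neq q$. As $l$ is not adjacent to $t$, the arc of $lw'$ avoids $q$, so it contains $[p,\phi(w')]$. By ($*$), $l$ is adjacent to $w$. Thus $w\in W'$, and alignment follows from (\ref{eq:order}).
\end{proof}

\section{Holes in circular interval graphs}\label{sec:circular}

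\begin{lemma}\label{lem:circular}
The lengths of the holes of a circular interval graph are consecutive integers. In linear time we can find the least length $\lambda$ of a long hole, if there is one, and a hole of each of the lengths $\lambda,\lambda+1,\lambda+2$ that occurs.
\end{lemma}

\begin{proof}
Number the vertices clockwise by the integers modulo $n$. For $v\in\mathbb Z$, let $f(v)$ be the largest $w\in[v,v+n)$ such that $w=v$ or the clockwise arc from $v$ to $w$ lies in an arc of the representation. Then $f$ is nondecreasing, and $f(v+n)=f(v)+n$. Call a sequence of integers $(v_i)_{i\in\mathbb Z}$ a {\em solution} if
\begin{equation}\label{eq:solution}
v_{i+1}\leq f(v_i)<v_{i+2}\quad\text{for all }i,
\end{equation}
and a {\em $k$-solution} if also $v_{i+k}=v_i+n$. Solutions are strictly increasing.

For $k\geq4$, the $k$-solutions are the holes of length $k$. Indeed, a $k$-solution clearly induces a cycle. Conversely, the clockwise neighbours of a vertex form a clique, as do its counterclockwise neighbours. So a hole can be traversed with every step clockwise. No step passes over a vertex of the hole, as that would create a triangle. So the hole goes round once and satisfies (\ref{eq:solution}). In particular, we may assume that $f(v)>v$ for all $v$, since otherwise there is no hole.

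Say that a solution has {\em slope} $\sigma$ if $v_i-\sigma i$ is bounded. We claim that if solutions $u$ and $v$ have slopes $\sigma>n/k>\tau$, then there is a $k$-solution. We use a lattice argument familiar from the theory of twist maps. As $f$ is nondecreasing, pointwise minima and maxima of solutions are solutions. Put $y_i=\min\{u_i,v_i\}$. Then $y_i-in/k\to-\infty$ as $i\to\pm\infty$. So
$$x_i=\max_{j\in\mathbb Z}\,(y_{i-jk}+jn)$$
is attained for every $i$, and $x$ is a $k$-solution. This proves the claim, and with it the first assertion of the lemma.

Let $a_i=f^i(0)$, and let $g\geq2$ be least with $a_g\geq n$. Modulo $n$, the map $f$ has a periodic orbit. This orbit lifts to a solution of slope at least $n/g$. By the claim, if $\lambda$ exists then $\lambda\leq\max\{g+1,5\}\leq g+3$. On the other hand, index a $k$-solution so that $v_0\leq0<v_1$. Then $n<v_{k+1}\leq a_{k+1}$, so $k\geq g-1$. It therefore suffices to test the at most seven values $k\geq5$ in $[g-1,g+5]$.

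Fix such a $k$, and let $1\leq i\leq k$. We have $v_i\leq a_i$. If $v_i\leq a_j$, then $n<v_{k+1}\leq a_{j+k+1-i}$, so $j\geq i-6$. Hence $v_i$ lies in the range $(a_{\max\{0,i-7\}},a_i]$. These $k$ ranges have total size at most $7a_k=O(n)$.

Start with $v_i=a_i$ for $1\leq i\leq k$, extended by $v_{i+k}=v_i+n$. While $v_{i+1}>f(v_i)$ for some $i$, decrease $v_{i+1}$ by one, and while $f(v_i)\geq v_{i+2}$ for some $i$, decrease $v_i$ by one. Any $k$-solution that lies below the current values remains below them. So we reach a $k$-solution, or else some $v_i$ leaves its range and there is none. If we keep a list of the violated constraints, each decrement takes constant time.
\end{proof}

\section{Simplicial cliques}\label{sec:simplicial}

\subsection{Splitting a simplicial clique}

Let $K$ be a simplicial clique in a claw-free graph, and suppose that $Q_v=N(v)\setminus K$ is nonempty for every $v\in K$. A {\em witness} for $u,v\in K$ is a pair of distinct nonadjacent vertices $x\in Q_u$ and $y\in Q_v$. Note that then $x\notin Q_v$ and $y\notin Q_u$. We call $u$ and $v$ {\em equivalent} if they have no witness, that is, if $Q_u\cup Q_v$ is a clique.

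\begin{lemma}\label{lem:classes}
This is an equivalence relation. If the degrees of the vertices are known, its classes can be found in $O(\vol(K))$ time.
\end{lemma}

\begin{proof}
Given a witness $(x,y)$ for $u,w$ and a third vertex $v\in K$, we can find a witness for $v,u$ or for $v,w$ in constant time, as follows. Take $z\in Q_v$. If $z\notin N[x]$ or $z\notin N[y]$, we are done. Otherwise $v$ is adjacent to $x$ or $y$, since $z$ is not the centre of a claw, and then $x$ and $y$ themselves form the witness. This proves transitivity.

Next we show how to test a single pair $u,v$ in $O(|Q_u|+|Q_v|)$ time, producing a witness if there is one. We first compute $|N(x)\setminus K|$ for every $x$ with a neighbour in $K$, in $O(\vol(K))$ time altogether. Let $A=Q_u\setminus Q_v$ and $B=Q_v\setminus Q_u$; we may assume that both are nonempty. Choose $x\in A$ minimizing $|N(x)\setminus K|$, and any $y\in B$. Check whether $x$ is complete to $B$ and $y$ is complete to $A$.

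We claim that if both checks succeed, then $A$ is complete to $B$. Suppose instead that $x'\in A$ and $y'\in B$ are nonadjacent. Let $t$ be a neighbour of $x'$ outside $K\cup Q_u\cup Q_v$. Then $t$ is adjacent to $y$, since $\{x',u,t,y\}$ is not a claw, and hence to $x$, since $\{y,v,t,x\}$ is not a claw. As $Q_u\cup Q_v\subseteq N[x]$, we get $N[x']\setminus K\subseteq N[x]\setminus K$. The inclusion is strict because of $y'$, and this contradicts the choice of $x$.

Now process the vertices $v\in K$ in order of increasing $|Q_v|$. Keep one representative of each class found so far, and a witness for every two representatives. By the first paragraph, in $O(|K|)$ time we find witnesses for $v$ and all representatives but one. Testing the last one takes $O(|Q_v|)$ time.
\end{proof}

\begin{lemma}\label{lem:front}
Let $L_0,L_1,\ldots$ be the distance layers from a vertex in a claw-free graph. Suppose that $j\geq1$ and $L_j$ is a clique, and let $K_j=\{v\in L_j\mid N^+(v)\neq\emptyset\}$ be nonempty. Then $K_j$ is simplicial in the subgraph induced on $K_j\cup L_{j+1}\cup L_{j+2}\cup\cdots$, and it has just one class if and only if $L_{j+1}$ is a clique. If $L_{j+1}$ is not a clique, then all vertices $v\in K_j$ have the same set $Z=N^-(v)$, and $Z\cup L_j$ is a simplicial clique of the whole graph.
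\end{lemma}

\begin{proof}
Each $N^+(v)$ is a clique by (F1), and these sets cover $L_{j+1}$. This gives the first assertion. If $a,b\in K_j$ are not equivalent, then neither of $N^+(a)$ and $N^+(b)$ contains the other, so $N^-(a)=N^-(b)$ by (F4). Thus if there are at least two classes, $N^-$ takes a single value $Z$ on $K_j$.

Fix $a\in K_j$. The set $Z$ is a clique by (F1), and by (F4) it is complete to $L_j\setminus K_j$. So $Z\cup L_j$ is a clique. For $v\in K_j$, the neighbours of $v$ outside this clique form the clique $N^+(v)$. For its other vertices $v$, they lie in $N(v)\setminus N[a]$, which is a clique by (F1).
\end{proof}

\subsection{Finding the first one}

Polynomial algorithms for finding a simplicial clique are known; see \cite{simplicial}. We need a linear one.

\begin{lemma}\label{lem:find}
Let $G$ be connected, claw-free and $C_5$-free, with $\alpha\geq3$. In $O(m)$ time we can find a simplicial clique or determine that there is none.
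\end{lemma}

\begin{proof}
Take $S$ from Lemma \ref{lem:stable}(b). Let $\Phi$ be the graph on $\bigcup_{s\in S}Z(s)$ formed by the edges of $G$ that join different sets $Z(s)$.

Suppose that $K$ is a simplicial clique disjoint from $S$. Each vertex of $K$ has just one neighbour in $S$. If $K\subseteq Z(s)$ and $v\in K$, then $N[v]\subseteq N[s]$. Equality holds by the choice of $S$, so $K\cup\{s\}$ is simplicial too. Otherwise $K$ is connected in $\Phi$. A neighbour in $\Phi$ of $v\in K\cap Z(s)$ is not adjacent to $s$, so it lies in $K$. Thus $K$ is a component of $\Phi$. It therefore suffices to search among the components of $\Phi$ and among the cliques meeting $S$.

\medskip\noindent{\bf Case 1: Components of $\Phi$.}
In linear time we find the components $D$ that are cliques. The components of $\Phi$ divide each $Z(s)$ into {\em parts}. By claw-freeness, the neighbours of $v\in D\cap Z(s)$ all lie in $D\cup N[s]$. So $D$ is simplicial unless, for some $s$, the part $P=D\cap Z(s)$ contains a common neighbour of two nonadjacent vertices of $N[s]\setminus P$. We reject all such parts of $Z(s)$ in $O(d(s)^2)$ time, as follows.

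First reject $P$ whenever some $w\in N(s)\setminus Z(s)$ has a neighbour in $P$ and a non-neighbour in $Z(s)\setminus P$. Since $Z(s)$ is a clique, it remains to consider nonadjacent pairs $u,w\in N(s)\setminus Z(s)$. If both are complete to $Z(s)$, reject every part and stop. Otherwise one of them has a non-neighbour $x\in Z(s)$. The only surviving part that can contain a common neighbour of $u$ and $w$ is then the part containing $x$. We test it in constant time by (F3), using precomputed counts.

\medskip
Now fix $s\in S$, let $L_0,L_1,\ldots$ be the distance layers from $s$, and suppose that a simplicial clique $K^*$ contains $s$. Then $K^*\setminus\{s\}$ and $N(s)\setminus K^*$ form a bipartition of the complement of $G[N(s)]$. So we may skip $s$ if this complement is not bipartite. Let $C_1,\ldots,C_c$ be its components with at least two vertices, and let $R$ be its set of isolated vertices. We spend $O(d(s)^2+\vol(N[s]))$ time on $s$, apart from one final step. By (F2) the total is $O(m)$.

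\medskip\noindent{\bf Case 2: $c\leq2$.}
Try each of the at most four ways of choosing one side of every $C_i$. Let $K$ consist of $s$ and the chosen sides, and let $Q$ be the union of the other sides. Let $U$ be the set of vertices of $L_2$ with a neighbour in $K$. While some $u\in R\setminus K$ is not complete to $U$, add $u$ to $K$ and update $U$. This can be done within our time bound by maintaining the numbers $|N(u)\cap U|$.

Suppose the chosen sides are those in $K^*$. Then each added vertex is in $K^*$, so $K\subseteq K^*$. For $v\in K$, the set $N(v)\cap(Q\cup U)$ lies in $N(v)\setminus K^*$, so it is a clique. The remaining neighbours of $v$ outside $K$ lie in $R\setminus K$, which is a clique complete to $Q\cup U$. Hence $K$ is simplicial.

For any choice of sides, $K$ is simplicial exactly when no nonadjacent $u\in Q$ and $w\in U$ have a common neighbour in $K$. Write $h(x)=|N(x)\cap K|$. By (F3), we must check that each $u\in Q$ is adjacent to all $w\in U$ with $h(w)>|K|-h(u)$. Having tabulated the values of $h$ on $U$, we can do this by counting, in $O(d(u))$ time for each $u$.

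\medskip\noindent{\bf Case 3: $c\geq3$.}
Every $w\in L_2$ is adjacent to an end of each non-edge of $N(s)$. Indeed, by claw-freeness this holds for the non-edges in $C_i$ as soon as $w$ has a neighbour in $N(s)\setminus C_i$. That is the case for all $i$ but at most one, and hence for all $i$.

We claim that if $K^*$ exists, then some vertex of $N(s)$ is complete to $L_2$. For $i=1,2,3$, choose nonadjacent $a_i,b_i\in C_i$ with $a_i\in K^*$ and $b_i\notin K^*$. A vertex of $L_2$ adjacent to $a_i$ is adjacent to $b_j$ for $j\neq i$, because $K^*$ is simplicial. Suppose that $w_1,w_2\in L_2$ are nonadjacent to $b_1,b_2$ respectively. Then $w_1$ is adjacent to $a_1,b_2,b_3$, and $w_2$ is adjacent to $a_2,b_1,b_3$ but not to $a_1$. By (F1) at $b_3$, the vertices $w_1$ and $w_2$ are adjacent. But then $sa_1w_1w_2b_1$ is an induced $C_5$. This proves the claim.

So we test whether some vertex of $N(s)$ is complete to $L_2$, and skip $s$ if there is none. If there is one, we finish in $O(m)$ time as follows. The set $L_2$ is a clique by (F1). Also $L_3\neq\emptyset$, since otherwise a stable triple would consist of a vertex of $L_2$ and a non-edge of $N(s)$. Take $j$ largest such that $L_2,\ldots,L_j$ are nonempty cliques. If $L_{j+1}=\emptyset$, then $j\geq3$ and $L_j$ is simplicial. Otherwise Lemma \ref{lem:front} gives a simplicial clique.
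\end{proof}

\section{Decomposing a graph with a simplicial clique}\label{sec:decompose}

Let $K$ be as in Lemma \ref{lem:classes}, with classes $X_1,\ldots,X_p$. To {\em unglue} $K$, delete all edges between different classes, and for each $i$ add a new vertex with neighbourhood $X_i$, called a {\em marker}. This is a variant of the operation in \cite{fos}.

\begin{lemma}\label{lem:unglue}
Ungluing preserves the property of being claw-free and $C_5$-free.
\end{lemma}

\begin{proof}
In the new graph, the clique $\bigcup_{v\in X_i}Q_v$ separates $X_i$ and its marker from all other vertices. So no long hole meets $K$ or a new marker, and no $C_5$ is created. The neighbourhood of each of these vertices is covered by two cliques, so any claw has a centre $z\notin K$ that is an old vertex. Two of its leaves $u,v$ lie in different classes.

Let $(x,y)$ be a witness for $u,v$. Then $z$ is adjacent to $x$ and $y$. Suppose some $t\in N(z)\setminus K$ is adjacent to neither $u$ nor $v$. By claw-freeness at $z$ in the old graph, $t$ is adjacent to $x$ and $y$. Then $uxtyv$ is an induced $C_5$ of the old graph, a contradiction. So for any two inequivalent neighbours of $z$ in $K$, each vertex of $N(z)\setminus K$ is adjacent to one of them.

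It follows that the third leaf $w$ of the claw lies in a third class. Applying the last observation to $v,w$ shows that $x\in Q_w$, and applying it to $u,w$ shows that $y\in Q_w$. This is impossible, since $Q_w$ is a clique.
\end{proof}

\begin{lemma}\label{lem:decompose}
Let $G$ be connected, claw-free, $C_5$-free and not complete. Given a simplicial clique $K$, in $O(m)$ time we can express $G$ as a composition of layered strips whose rings are claw-free.
\end{lemma}

\begin{proof}
We maintain a set of finished strips and a graph $\Gamma$ consisting of the remaining vertices and some markers. For a marker $r$, let $X_r=N(r)$, and let $Y_r$ be the set of vertices at distance two from $r$ in $\Gamma$. Each set $X_r$, and each end-clique of a finished strip, is assigned to a hub; an empty end-clique has a hub of its own. We keep the following invariants.
\begin{itemize}
\item[(I1)] $\Gamma$ is claw-free and $C_5$-free, and each of its components contains a marker.
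\item[(I2)] The markers are pairwise nonadjacent, and each $X_r$ and $Y_r$ is a clique.
\item[(I3)] The sets assigned to one hub are disjoint, with no edges between them in $\Gamma$ or in a finished strip. From $\Gamma$ and the finished strips, we obtain $G$ by deleting the markers and making each hub a clique.
\end{itemize}

The first hub is $K$. If some vertices of $K$ have no neighbour outside $K$, we remove them as a finished strip with $X'=\emptyset$. We then unglue the rest of $K$. The invariants hold by Lemma \ref{lem:unglue}.

While $\Gamma$ is nonempty, choose a marker $r$. Compute the distance layers $L_0=\{r\},L_1,\ldots$ in $\Gamma$ one at a time, using Lemmas \ref{lem:classes} and \ref{lem:front} to test whether the next layer is a clique. Stop at the first $j\geq1$ for which one of the following cases applies, preferring the first. The layers $L_1,\ldots,L_j$ are then cliques.

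\medskip\noindent{\bf Case 1: $L_j$ contains a marker $r'$.}
Here $j\geq2$. The clique $X_{r'}$ meets $L_{j-1}$, so it lies in $L_{j-1}\cup L_j$. The clique $Y_{r'}$ meets $L_{j-2}$, so it has no vertex beyond $L_{j-1}$. Since $L_j\subseteq X_{r'}\cup\{r'\}$, it follows that $L_{j+1}=\emptyset$. We remove the whole component of $\Gamma$. It gives a finished strip with layers $L_1,\ldots,L_{j-1},L_j\setminus\{r'\}$ and end-cliques $X_r$ and $X_{r'}$.

\medskip\noindent{\bf Case 2: $L_{j+1}=\emptyset$.}
Again we remove the component. It gives a finished strip with layers $L_1,\ldots,L_j,\emptyset$ and end-cliques $X_r$ and $\emptyset$.

\medskip\noindent{\bf Case 3: $L_{j+1}$ is not a clique.}
Here $j\geq2$ by (I2). Take $K_j$ and $Z$ from Lemma \ref{lem:front}, and let $Z\cup L_j$ be a new hub. We remove $r$ and the finished strip with layers $L_1,\ldots,L_{j-1},L_j\setminus K_j$ and end-cliques $X_r$ and $X'=Z\cup(L_j\setminus K_j)$. The edges between this strip and what remains are exactly those between $X'$ and $K_j$. We then unglue $K_j$, and assign its classes and $X'$ to the new hub.

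\medskip
Invariants (I1) and (I3) are preserved, by Lemma \ref{lem:unglue} and the construction, and new markers satisfy (I2). We must check (I2) in Case 3 for an old marker $r'\neq r$ in the component of $r$. Write $X=X_{r'}$ and $Y=Y_{r'}$ for its sets before the step. As $r'$ lies beyond $L_j$, every vertex of $X$ is in $K_j$ or beyond $L_j$, so none is removed.

Suppose first that $X\cap K_j=\emptyset$. Then every vertex of $Y$ is in $K_j$ or beyond $L_j$, and the set $Y_{r'}$ does not change. For $t\in Y\cap K_j$, the clique $N^+(t)$ meets $X$, so it lies in $X\cup Y$. It also contains $Y\setminus K_j$. So it consists of $Y\setminus K_j$ and some vertices of $X$ complete to this set. The union of two such sets is a clique. Hence $Y\cap K_j$ lies in one class, and $Y$ loses no edge.

Suppose now that $X\cap K_j\neq\emptyset$. Then $r'\in L_{j+1}$ and $Z\subseteq Y$, so $Y$ has no vertex beyond $L_j$. Let $T$ be the set of vertices $t\in K_j$ such that $N^+(t)$ meets $X\cup\{r'\}$. For such $t$, the clique $N^+(t)$ lies in $X\cup\{r'\}\cup Y$, and so in $X\cup\{r'\}$. Hence $T$ lies in one class $X''$, with marker $r''$ say. As $X\cap K_j\subseteq T$, the set $X$ remains a clique. The new set $Y_{r'}$ is the clique $(X''\setminus X)\cup\{r''\}$. This proves (I2).

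When $\Gamma$ is empty, (I3) gives the required composition. Consider a strip with $X'\neq\emptyset$. When it was finished, $\Gamma$ contained two nonadjacent vertices whose neighbourhoods in the strip were its two end-cliques: $r$ and $r'$ in Case 1, and $r$ and any vertex of $K_j$ in Case 3. Joining these by a path creates no claw, so the ring is claw-free.

Finally, a step takes $O(\vol(L_1\cup\cdots\cup L_j))$ time. Every vertex of these layers is removed, except that those of $K_j$ remain and each gain an adjacent marker. A vertex $v$ that is already adjacent to two markers cannot be in $K_j$, since both would lie in the clique $N^+(v)$. So each vertex is handled at most three times, and the total time is $O(m)$.
\end{proof}

\section{Completing the proof}\label{sec:complete}

\begin{lemma}\label{lem:attempt}
Given a connected claw-free graph $G$ with $\alpha\geq3$, in $O(m)$ time we can either construct a skeleton of $G$ or correctly report that $G$ has an induced $C_5$.
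\end{lemma}

\begin{proof}
Run the algorithm of Lemma \ref{lem:find}. If it finds no simplicial clique, run that of Lemma \ref{lem:fuzzy}, and use \cite{dhh} to check that the result is a circular interval graph. If it finds one, run the algorithm of Lemma \ref{lem:decompose}, and check that the output expresses $G$ as a composition of layered strips. This check takes linear time, since each vertex lies in at most two hubs. Then shrink each ring as in Lemma \ref{lem:ring}, and check that the result is a circular interval graph.

If $G$ is $C_5$-free, then by Theorem \ref{thm:structure} and these lemmas, all of this succeeds within $cm$ steps for some absolute constant $c$. So if a step cannot be carried out, a check fails, or we exceed $cm$ steps, we report that $G$ has an induced $C_5$. From now on we use only the facts that were checked.

In the first case, Lemmas \ref{lem:shrink} and \ref{lem:circular} give a shortest odd hole of $G$ or show that there is none. The skeleton is a cycle of that length, or the empty graph.

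In the second case, let $H_0$ be the underlying multigraph, and discard its edges whose strips have no span. Apply Lemmas \ref{lem:shrink} and \ref{lem:circular} to the ring of each remaining edge $e$. They show that the span sizes of $e$ are consecutive integers. They also give the least size $\ell_e$, the largest $t_e\leq2$ such that $\ell_e+t_e$ is a span size, and a span of each size from $\ell_e$ to $\ell_e+t_e$.

Replace $e$ by the following gadget: a complete graph on $t_e+2$ vertices containing the tail of $e$, and a path of $\ell_e-1$ edges from another of these vertices to the head of $e$. The paths through the gadget have exactly the lengths $\ell_e,\ldots,\ell_e+t_e$, and the complete graph has no long cycle. Let $H$ be the resulting graph, with parallel edges merged. It has $O(n)$ vertices and edges. A long cycle of $H$ follows a cycle of $H_0$, so by Lemma \ref{lem:hole} the stored spans convert it into a hole of the same length.

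Conversely, an odd hole of length $k$ consists of spans along a cycle $C$ of $H_0$. Put $\Lambda=\sum_{e\in C}\ell_e$. A loop has $\ell_e\geq3$, and a strip with $\ell_e=1$ has no span of size greater than two. As $k\geq5$, it follows that $\Lambda\geq3$. Let $k'$ be the least odd integer with $k'\geq\max\{5,\Lambda\}$. Then $k'\leq k$ and
$$k'-\Lambda\ \leq\ \min\{2,k-\Lambda\}\ \leq\ \sum_{e\in C}t_e .$$
So $H$ has a cycle of length $k'$, and $H$ is a skeleton of $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Apply Lemma \ref{lem:attempt}. We may assume that it reports an induced $C_5$. If $m<3600$, we find one by brute force and return $H=C_5$.

Otherwise, take a depth-first search tree of $G$. The children of a vertex are pairwise nonadjacent, so there are at most two of them. Repeatedly cut off a minimal rooted subtree of volume at least $m/30$, where volumes are measured in $G$. As all degrees are at most $2\sqrt m\leq m/30$, this divides $G$ into at most $61$ connected pieces, each of volume at most $m/10$.

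Fix a stable triple $T$. For each connected union $U$ of at most five pieces, form $U^+$ as follows. For each $t\in T$, take a shortest path from $U$ to $t$, and add to $U$ its first four vertices outside $U$, or all of them if there are fewer. Then $G[U^+]$ is connected. It contains either $T$ or an induced path on five vertices, so it has a stable triple. Also $\vol(U^+)\leq m/2+24\sqrt m\leq m$, so $G[U^+]$ has at most $m/2$ edges.

There are boundedly many of these graphs, and one of them contains an induced $C_5$. Apply Lemma \ref{lem:attempt} to each. If every call returns a skeleton, then the disjoint union of these skeletons has a $5$-cycle, and it is a skeleton of $G$. If some call reports an induced $C_5$, we recurse on that one graph; any skeleton of it has a $5$-cycle and is a skeleton of $G$. The number of edges halves at each level, so the total time is $O(m)$.
\end{proof}

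\begin{proof}[Proof of Theorem \ref{thm:main} and Corollary \ref{cor:linear}]
We treat the components separately, and discard those that are complete. For a component with $\alpha\geq3$, construct a skeleton. Lemma \ref{lem:cycles} then gives a shortest odd hole in $O(n^2)$ time, or some odd hole in linear time, if there is one. For a component with $\alpha=2$, use Lemma \ref{lem:alpha2}.

It remains to test perfection. Ben Rebea's lemma (see \cite{chvatals}) states that a connected claw-free graph with $\alpha\geq3$ that contains an odd antihole also contains an induced $C_5$. So by \cite{crst}, such a graph is perfect if and only if it has no odd hole. A component with $\alpha=2$ is perfect if and only if its complement is bipartite, and this can be tested in $O(n^2)=O(m)$ time.
\end{proof}

\section{Why both terms are needed}\label{sec:lower}

No algorithm is known that detects a triangle in an $N$-vertex graph polynomially faster than matrix multiplication. The {\em $k$-Cycle Hypothesis} \cite{ancona} implies that there is no $\varepsilon>0$ such that, for every fixed $k$, a directed $k$-cycle in a digraph with $M$ arcs can be detected in $O(M^{2-\varepsilon})$ time. The following reductions use standard constructions; compare \cite{lvw}.

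\begin{proposition}\label{prop:lower}
Let $c\geq1$ and $0<\varepsilon<1$.
\begin{itemize}
\item[(a)] If odd holes in graphs with $\alpha\leq2$ can be detected in $O(m^c)$ time, then triangles can be detected in $O(N^{2c})$ time.
\item[(b)] If a shortest odd hole in a line graph of maximum degree at most four can be found in $O(n^{2-\varepsilon})$ time, then for every fixed $k\geq3$, directed $k$-cycles can be detected in $O(M^{2-\varepsilon}\log^3M)$ time.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Given a graph $F$, take five copies $v_1,\ldots,v_5$ of each vertex $v$. Add the edges $v_4v_5$ and $v_5v_1$, and add $u_iv_{i+1}$ for $i=1,2,3$ whenever $u$ and $v$ are adjacent in $F$. This graph has a homomorphism to $C_5$, so it is triangle-free and each of its $5$-cycles uses every index once. Hence it has a $5$-cycle if and only if $F$ has a triangle. Its complement is the required instance.

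(b) Colour-coding \cite{ayz} reduces the problem to $O(\log M)$ instances in which the vertices are partitioned into $V_1,\ldots,V_k$ and every arc goes from some $V_i$ to $V_{i+1}$, indices modulo $k$. Let $h=\lceil\log_2M\rceil$. Replace each vertex by two binary trees whose roots are joined by an edge. One tree has a leaf at depth $h$ for each entering arc, and the other has a leaf at depth $h$ for each leaving arc. Replace each arc by an edge between its two leaves, subdivided once if the arc goes from $V_k$ to $V_1$.

The resulting graph $H$ has maximum degree at most three and $O(M\log M)$ edges. It has a homomorphism to the cycle of odd length $g=k(2h+2)+1$. So every odd cycle of $H$ has length at least $g$, and those of length exactly $g$ go round once without turning back. These correspond to the directed $k$-cycles. Thus it suffices to find a shortest odd hole in $L(H)$.
\end{proof}

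\begin{thebibliography}{99}\small

\bibitem{ahu} A.~V. Aho, J.~E. Hopcroft and J.~D. Ullman. {\em The Design and Analysis of Computer Algorithms}. Addison-Wesley, 1974.

\bibitem{adv} J.~Alman, R.~Duan, V.~Vassilevska Williams, Y.~Xu, Z.~Xu and R.~Zhou. More asymmetry yields faster matrix multiplication. In {\em Proc. SODA}, 2025.

\bibitem{ayz} N.~Alon, R.~Yuster and U.~Zwick. Color-coding. {\em J. ACM} 42, 1995.

\bibitem{ancona} B.~Ancona, M.~Henzinger, L.~Roditty, V.~Vassilevska Williams and N.~Wein. Algorithms and hardness for diameter in dynamic graphs. In {\em Proc. ICALP}, 2019. arXiv:1811.12527.

\bibitem{cll} Y.-C. Chiu, K.-Y. Lai and H.-I Lu. Improved algorithms for recognizing perfect graphs and finding shortest odd and even holes. arXiv:2207.07613.

\bibitem{crst} M.~Chudnovsky, N.~Robertson, P.~Seymour and R.~Thomas. The strong perfect graph theorem. {\em Ann. of Math.} 164, 2006.

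\bibitem{css} M.~Chudnovsky, A.~Scott and P.~Seymour. Finding a shortest odd hole. {\em ACM Trans. Algorithms} 17, 2021.

\bibitem{csss} M.~Chudnovsky, A.~Scott, P.~Seymour and S.~Spirkl. Detecting an odd hole. {\em J. ACM} 67, 2020.

\bibitem{simplicial} M.~Chudnovsky, A.~Scott, P.~Seymour and S.~Spirkl. A note on simplicial cliques. arXiv:2012.05287.

\bibitem{cssurvey} M.~Chudnovsky and P.~Seymour. The structure of claw-free graphs. In {\em Surveys in Combinatorics 2005}. Cambridge University Press, 2005.

\bibitem{cs7} M.~Chudnovsky and P.~Seymour. Claw-free graphs. VII. Quasi-line graphs. {\em J. Combin. Theory Ser. B} 102, 2012.

\bibitem{chvatals} V.~Chv\'atal and N.~Sbihi. Recognizing claw-free perfect graphs. {\em J. Combin. Theory Ser. B} 44, 1988.

\bibitem{dhh} X.~Deng, P.~Hell and J.~Huang. Linear-time representation algorithms for proper circular-arc graphs and proper interval graphs. {\em SIAM J. Comput.} 25, 1996.

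\bibitem{fos} Y.~Faenza, G.~Oriolo and G.~Stauffer. Solving the weighted stable set problem in claw-free graphs via decomposition. {\em J. ACM} 61, 2014.

\bibitem{fouquet} J.-L. Fouquet. A strengthening of Ben Rebea's lemma. {\em J. Combin. Theory Ser. B} 59, 1993.

\bibitem{kk} W.~S. Kennedy and A.~D. King. Finding a smallest odd hole in a claw-free graph using global structure. {\em Discrete Appl. Math.} 161, 2013. arXiv:1103.6222.

\bibitem{kkm} T.~Kloks, D.~Kratsch and H.~M\"uller. Finding and counting small induced subgraphs efficiently. {\em Inform. Process. Lett.} 74, 2000.

\bibitem{lvw} A.~Lincoln, V.~Vassilevska Williams and R.~Williams. Tight hardness for shortest cycles and paths in sparse graphs. In {\em Proc. SODA}, 2018.

\bibitem{minty} G.~J. Minty. On maximal independent sets of vertices in claw-free graphs. {\em J. Combin. Theory Ser. B} 28, 1980.

\bibitem{monien} B.~Monien. How to find long paths efficiently. {\em Ann. Discrete Math.} 25, 1985.

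\bibitem{ns1} P.~Nobili and A.~Sassano. An $O(m\log n)$ algorithm for the weighted stable set problem in claw-free graphs with $\alpha(G)\leq3$. {\em Math. Program.} 164, 2017. arXiv:1501.05773.

\bibitem{ns2} P.~Nobili and A.~Sassano. An $O(n^2\log n)$ algorithm for the weighted stable set problem in claw-free graphs. arXiv:1501.05775.

\bibitem{openai} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, 2026.

\bibitem{ops} G.~Oriolo, U.~Pietropaoli and G.~Stauffer. On the recognition of fuzzy circular interval graphs. arXiv:1104.2251.

\bibitem{ssg} S.~Shrem, M.~Stern and M.~C. Golumbic. Smallest odd holes in claw-free graphs. In {\em Proc. WG 2009}. Springer, 2010.

\bibitem{trotter} L.~E. Trotter. Line perfect graphs. {\em Math. Program.} 12, 1977.

\end{thebibliography}
\end{document}
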